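\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm d}
\newcommand{\nn}{\nonumber}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bv}[1]{\mathbf{#1}}

\title{BPS black holes and black rings in higher-derivative supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider five-dimensional ungauged supergravity with an arbitrary cubic prepotential and the Weyl-squared superinvariant. We show that a local change of variables turns the field equations of every timelike BPS solution into a linear system, exactly in the four-derivative couplings. The change of variables can be inverted to any order without integration, and we solve the linear system on every Gibbons-Hawking base. This gives the corrected BMPV black hole of a general model and the corrected asymptotically flat black ring, with their entropies as functions of the charges at infinity. It also locates the source of a long-standing discrepancy in the BMPV entropy: the rotation one-form had been assumed to be uncorrected, and this violates the equation of motion of the auxiliary two-form.
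\end{abstract}

\section{Introduction}

Black hole entropy is among the few quantities on which a theory of quantum gravity can be tested precisely, and supersymmetric black holes in string theory provide the best understood examples~\cite{SV,BMPV,MSW}. Beyond the area law, the test involves the higher-derivative terms of the effective action. In five dimensions the leading such term is the Weyl-squared invariant of~\cite{HOT}. Its effect on a near-horizon geometry is well known. Charges, however, are measured at infinity, and relating the two regions directly requires the full corrected solution.

For rotating black holes, such solutions have appeared only recently, and only in special models at first order in the couplings. Ruip\'erez obtained the heterotic BMPV black hole in ten dimensions~\cite{Rui}. Cai, Jayaprakash, Liu, Pang and Saskowski constructed it in the five-dimensional STU model~\cite{CJLPS}, and Hu treated the non-extremal doubly rotating black hole of minimal supergravity~\cite{Hu}. The entropy found in~\cite{Rui,CJLPS} agrees with the on-shell action calculation of~\cite{CRT}, which is also supported by microscopic data~\cite{AKP}. It disagrees with earlier results, including~\cite{CDKL,dWK}. For black rings and lenses there are entropy predictions from a conjectured localization formula~\cite{CT,BGGPS}, but we know of no corrected asymptotically flat solution.

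The general BPS problem was set up in the off-shell formalism by Castro, Davis, Kraus and Larsen~\cite{CDKL,CDKLrev}. They found the corrected Gauss law and special geometry constraint, and identified the equation of motion of the auxiliary two-form as the missing ingredient for the black ring. Bonetti, Klemm, Sabra and Sloane~\cite{BKSS} later determined which field equations are independent and wrote them out. To our knowledge, the two-form equation has not been integrated.

Our main result is that it can be integrated in general. The complete equations then take the linear form (\ref{eq:lin}), for any prepotential, any hyper-K\"ahler base and any magnetic fluxes, with no spatial symmetry and no expansion in the couplings. This extends the two-derivative linear structure of Bena and Warner~\cite{BW}. From it we obtain the BMPV black hole of any model to all orders, the multicenter Gibbons-Hawking solutions, and the black ring. The longer calculations are collected in two appendices.

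\section{The four-derivative corrected BPS equations}

We keep the auxiliary two-form $v$ and scalar $D$, and use mostly plus signature. Let $\cN=\frac16c_{IJK}X^IX^JX^K$, with derivatives $\cN_I$ and $\cN_{IJ}$. A dot or a square denotes full contraction, as in $v^2=v_{ab}v^{ab}$. With an overall factor $1/16\pi G_N$ understood, the two-derivative Lagrangian is
\begin{align}
e^{-1}\mathcal L_{\partial^2}&=\tfrac14(\cN+3)R+\tfrac12(\cN-1)D+(3\cN+1)v^2+2\cN_I\,v\cdot F^I\nn\\
&\quad+\cN_{IJ}\left(\tfrac14F^I\cdot F^J+\tfrac12\partial X^I\cdot\partial X^J\right)+\tfrac1{24}c_{IJK}\epsilon^{abcde}A^I_aF^J_{bc}F^K_{de}.
\label{eq:L2}
\end{align}
Define $m=\lambda_IX^I$, $\cF=\lambda_IF^I$, $J_a=\nabla^bv_{ab}$ and $\mathsf H=\dd v$. The invariant of~\cite{HOT} is
\begin{equation}
e^{-1}\mathcal L_{\partial^4}=\tfrac12\lambda_I\epsilon^{abcde}A^I_aR_{bcfg}R_{de}{}^{fg}+m\,C_{abcd}^2+\tfrac23mD^2+\sum_{n=1}^9\cT_n,
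\label{eq:L4}
\end{equation}
where
\begin{align}
\cT_1&=\tfrac43D\,\cF\cdot v,\qquad \cT_2=-4C_{abcd}\cF^{ab}v^{cd},\nn\\
\cT_3&=m\left[-8R_{abcd}v^{ab}v^{cd}+\tfrac43Rv^2-\tfrac{32}3\nabla_a\nabla_b(v^{ac}v^b{}_c)\right],\nn\\
\cT_4&=\tfrac{32}3m\left(J^2-\tfrac13\mathsf H^2\right),\qquad \cT_5=\tfrac{16}3m\,\epsilon^{abcde}v_{ab}v_{cd}J_e,\nn\\
\cT_6&=-\tfrac{16}3\epsilon^{abcde}\cF_{ab}v_c{}^f\mathsf H_{def},\qquad \cT_7=\tfrac83\epsilon^{abcde}\cF_{ab}v_c{}^f\nabla_dv_{ef},\nn\\
\cT_8&=m\left[32\,v_{ab}v^{bc}v_{cd}v^{da}-8(v^2)^2\right],\qquad \cT_9=-\tfrac{32}3\cF^{ab}v_{ac}v^{cd}v_{db}-\tfrac83(\cF\cdot v)v^2.
\end{align}
This is a rearrangement of eqs.~(3.15), (3.16) and (3.18) of~\cite{CDKL}, with $c_{2I}=192\lambda_I$; see appendix~\ref{app:A}. The $\lambda_I$ are normalized as in~\cite{CJLPS}, whose Lagrangian follows at first order by eliminating $v$ and $D$ and redefining fields~\cite{CRT,F4}.

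We use two results of~\cite{CDKLrev,BKSS}. First, with the $SU(2)$ triplet auxiliary fields consistently set to zero, every supersymmetric configuration with a timelike Killing bilinear is locally
\begin{align}
\dd s^2&=-f^2(\dd t+\omega)^2+f^{-1}h_{ij}\dd x^i\dd x^j,& F^I&=\dd\left[fX^I(\dd t+\omega)\right]-\Theta^I,\nn\\
v&=-\tfrac34\dd f\wedge(\dd t+\omega)-\tfrac14f(P+3N),& D&=\tfrac12f\left[3\nabla^2\log f-9(\nabla\log f)^2+\mathcal E\right].
\label{eq:bps}
\end{align}
Here $h$ is hyper-K\"ahler with self-dual curvature $\hat R_{ijkl}$, and the $\Theta^I$ are closed and self-dual. The forms $P$ and $N$ are the self-dual and anti-self-dual parts of $\dd\omega$, and $\mathcal E=f^3(P^2+3N^2)$. From here on, derivatives and contractions refer to $h$. The orientation is $\epsilon^{0ijkl}=-\epsilon_{ijkl}$.

Second, the Killing spinor identities, eq.~(3.7) of~\cite{BKSS}, imply that (\ref{eq:bps}) solves all field equations once it solves three of them. These are the $D$ equation, the $X^I$ equations, and the self-dual spatial part of the $v$ equation.

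To state our result, let $\mu=f\lambda_IX^I$ and define
\begin{align}
\zeta&=\tfrac23\mathcal E-6(\nabla\log f)^2,\nn\\
\eta&=4f^3\nabla^i\left(f^{-3}\mu\nabla_i\log f\right)+\tfrac23\mu\,\mathcal E+\tfrac23f^3\lambda_I\Theta^I\cdot P,\nn\\
\xi_j&=\tfrac43\nabla^i\left[\mu(P+3N)_{ij}\right]+2\lambda_I(\nabla^i\log f)\Theta^I_{ij}.
\label{eq:zex}
\end{align}
\emph{The configuration (\ref{eq:bps}) solves the field equations of $\mathcal L_{\partial^2}+\mathcal L_{\partial^4}$ if and only if}
\begin{equation}
\cN+\eta=1,\qquad f^{-1}\cN_I+\lambda_I\zeta=Z_I,\qquad \omega+\xi=\Omega,
\label{eq:map}
\end{equation}
\emph{where $Z_I$ and $\Omega$ satisfy}
\begin{align}
\nabla^2Z_I&=\tfrac14c_{IJK}\Theta^J\cdot\Theta^K+\lambda_I\hat R_{ijkl}\hat R^{ijkl},\nn\\
(\dd\Omega+\star\dd\Omega)_{ij}&=Z_I\Theta^I_{ij}-2\lambda_I\hat R_{ij}{}^{kl}\Theta^I_{kl}.
\label{eq:lin}
\end{align}
The derivation is given in appendix~\ref{app:A}. The constraint on $\cN$ and the Gauss law for $Z_I$ are due to~\cite{CDKL,CDKLrev}, and we rederive them for completeness. The one-form $\Omega$ and its equation are new. Given $h$ and $\Theta^I$, the equations (\ref{eq:lin}) are linear when solved in the order written. On a flat base they are exactly the two-derivative equations.

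Recovering the fields from $Z_I$ and $\Omega$ requires no integration in perturbation theory. Choose a root $(f_0,X_0)$ of $\cN_I=fZ_I$, $\cN=1$ at which the kinetic matrix $\cN_I\cN_J-\cN_{IJ}$ is positive. Then $\cN_{IJ}$ has Lorentzian signature, and hence an inverse $\cN^{IJ}$. Linearizing (\ref{eq:map}) and contracting its second equation with $X^I$ gives
\begin{equation}
\delta\log f=\tfrac13(\mu\zeta-2\eta),\qquad \delta X^I=\tfrac12X^I\delta\log f-f\zeta\,\cN^{IJ}\lambda_J,\qquad \omega=\Omega-\xi,
\label{eq:first}
\end{equation}
with the right-hand sides evaluated on $(f_0,X_0,\Omega)$. This is the first-order solution. Every derivative in (\ref{eq:map}) comes with a factor of $\lambda_I$. At each higher order one therefore solves the same algebraic system, with a source built from derivatives of lower orders. The power series thus exists, is unique, and is local in $(h,\Theta^I,Z_I,\Omega)$.

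\section{The four-derivative corrected black holes and black rings}

\subsection{The BMPV black hole}

Take $h$ to be flat $\mathbb R^4$, with $\sigma^3_L=\dd\psi+\cos\theta\,\dd\phi$, and set
\begin{equation}
\Theta^I=0,\qquad Z_I=h_I+\frac{q_I}{r^2},\qquad\Omega=\frac a{2r^2}\sigma_L^3,
\end{equation}
where the constants $h_I$ are normalized so that $f\to1$. This solves (\ref{eq:lin}). The first-order black hole of any model is then (\ref{eq:first}) with $\mathcal E=48a^2f_0^3/r^8$. In particular,
\begin{equation}
\omega=\frac a{2r^2}\left(1+\frac{8\,\partial_r\mu}r\right)\sigma_L^3+\mathcal O(\lambda^2).
\label{eq:om}
\end{equation}

We can compare with the known cases. For $\cN=X^1X^2X^3$ with only $\lambda_3=\alpha'/8$ nonzero, $\mu=\lambda_3r^2/(r^2+q_3)$, and (\ref{eq:om}) coincides with the one-form in eq.~(3.31) of~\cite{Rui}. For the minimal truncation, set $Z_I=H$ and $\lambda_I=\lambda/3$, and abbreviate $\mathsf h=\partial_r\log H$ and $\mathsf j=a^2/(r^8H^3)$. Then
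\begin{equation}
\delta\log f=\frac{2\lambda}{3H}(\mathsf h^2-16\mathsf j),\qquad\delta X=\frac{4\lambda}{3H}(\mathsf h^2-8\mathsf j),\qquad\delta\omega=-\frac{8\lambda\mathsf h}{Hr}\,\omega.
\end{equation}
At leading order $HF^2=16\mathsf j-2\mathsf h^2$ and $H^2\nabla^bF_{ab}\,\dd x^a=-8\mathsf j(\dd t+\omega)-4\mathsf h\,\omega/r$. The five-dimensional field redefinition
\begin{equation}
g_{ab}\to g_{ab}-\lambda\left(2F_{ac}F_b{}^c-\tfrac16g_{ab}F^2\right),\qquad A_a\to A_a-\tfrac32\lambda\nabla^bF_{ab}
\end{equation}
then reproduces all four metric functions and the gauge field of the Gauss-Bonnet frame solution in~\cite{CJLPS}.

To go to all orders, write $f=r^2/\ell^2$, $X^I=Y^I/\ell$ and $\omega=b\,\sigma_L^3/2r^2$, with $\ell$, $Y^I$ and $b$ functions of $r$. Let
\begin{equation}
\vartheta=\tfrac12r\partial_r,\qquad y=\lambda_IY^I,\qquad\varphi=1-2\vartheta\log\ell,\qquad\beta=\frac{(\vartheta b-2b)^2+\frac13(\vartheta b)^2}{\ell^6}.
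\end{equation}
Since $P^2=4(\vartheta b)^2/r^8$ and $N^2=4(\vartheta b-2b)^2/r^8$, the relations (\ref{eq:map}) become
\begin{align}
\ell^3&=\cN(Y)+16\ell^{-3}(\vartheta-1)(y\ell^3\varphi)+8y\beta,\nn\\
q_I+h_Ir^2&=\cN_I(Y)-8\lambda_I(3\varphi^2-\beta),\nn\\
a&=b+\tfrac83(\vartheta-1)\frac{y\,\vartheta b}{\ell^3}+8(\vartheta+1)\frac{y(\vartheta b-2b)}{\ell^3}.
\label{eq:ode}
\end{align}
Suppose that the two-derivative black hole is regular, with $\ell^6>b^2$ and a positive kinetic matrix for all $r\ge0$. The operator $\vartheta$ preserves analyticity in $r^2$. By induction, $\ell$, $Y^I$ and $b$ are therefore analytic in $r^2$ at every order, including at $r=0$. The coordinates
\begin{equation}
\dd t'=\dd t+\frac{\sqrt{\ell^6-b^2}}{r^3}\,\dd r,\qquad\dd\psi'=\dd\psi+\frac{2b\,\dd r}{r\sqrt{\ell^6-b^2}},
\end{equation}
together with $r^2$, extend the metric analytically through the horizon. At large $r$, the functions $\zeta$ and $\eta$ and the coefficient of $\sigma_L^3$ in $\xi$ are $\mathcal O(r^{-4})$, so the $1/r^2$ terms of the fields are uncorrected. The electric charges and the two equal angular momenta are thus $\pi q_I/4G_N$ and $\pi a/4G_N$ to all orders.

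\subsection{Gibbons-Hawking bases}

Now let $h=V^{-1}(\dd\psi+\mathcal A)^2+V\dd\bv x^2$ with $\nabla\times\mathcal A=\nabla V$. For the rest of this section, $\nabla$ and $\Delta$ are the flat operators on $\mathbb R^3$. In the basis $\Sigma^a_\pm=(\dd\psi+\mathcal A)\wedge\dd x^a\pm V\star_3\dd x^a$, the curvature acts as $\hat R_{ij}{}^{kl}\Sigma^b_{+kl}=\mathcal W_{ab}\Sigma^a_{+ij}$, where
\begin{equation}
\mathcal W_{ab}=\frac2{V^3}\left(V\partial_a\partial_bV-3\partial_aV\partial_bV+\delta_{ab}|\nabla V|^2\right),\qquad\hat R_{ijkl}^2=\frac2V\Delta\frac{|\nabla V|^2}{V^3}.
\label{eq:W}
\end{equation}
Write $\Omega=\Omega_\psi(\dd\psi+\mathcal A)+\boldsymbol\Omega\cdot\dd\bv x$. The general $\psi$-independent solution of (\ref{eq:lin}) is given locally by harmonic functions $K^I$, $L_I$ and $M$. With $\chi=\lambda_IK^I/V$, it reads
\begin{align}
\Theta^I&=-\partial_a(K^I/V)\,\Sigma^a_+,& Z_I&=L_I+\frac{\cN_I(K)}V+2\lambda_I\frac{|\nabla V|^2}{V^3},\nn\\
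\boldsymbol\Omega&=\varpi_0+\frac2V\nabla V\times\nabla\chi,&\Omega_\psi&=M+\frac{K^IL_I}{2V}+\frac{\cN(K)}{V^2}-\frac2{V^2}\nabla V\cdot\nabla\chi,
\label{eq:GH}
\end{align}
where
\begin{equation}
\nabla\times\varpi_0=V\nabla M-M\nabla V+\tfrac12\left(K^I\nabla L_I-L_I\nabla K^I\right).
\label{eq:varpi}
\end{equation}
At $\lambda_I=0$ this is the solution of~\cite{GG}, so only the new terms need checking. For $Z_I$ they follow from (\ref{eq:W}). The equation for $\Omega$ is
\begin{equation}
\nabla\times\boldsymbol\Omega-V^2\nabla(\Omega_\psi/V)=-VZ_I\nabla(K^I/V)+2V\mathcal W\nabla\chi.
\end{equation}
Its $\lambda$-dependent part is twice the identity
\begin{equation}
\nabla\times\frac{\nabla V\times\nabla\chi}V+V^2\nabla\frac{\nabla V\cdot\nabla\chi}{V^3}=V\mathcal W\nabla\chi-\frac{|\nabla V|^2}{V^2}\nabla\chi,
\end{equation}
which follows on expanding with $\Delta V=0$ and $V\Delta\chi=-2\nabla V\cdot\nabla\chi$.

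Let the harmonic functions have simple poles, and denote the residues at a given center by hats. The integrability of (\ref{eq:varpi}) gives the usual bubble equations~\cite{BWrev},
\begin{equation}
\hat MV-\hat VM+\tfrac12\left(\hat L_IK^I-\hat K^IL_I\right)=0\quad\text{at each center}.
\label{eq:bubble}
\end{equation}
There are three kinds of loci at which the corrections could be singular.

\paragraph{Smooth centers.} For $\hat V=\pm1$, the poles of $Z_I$ and $\Omega_\psi$ cancel when
\begin{equation}
\hat V\hat L_I=-\cN_I(\hat K)-2\lambda_I,\qquad\hat M=\tfrac12\cN(\hat K)+\lambda_I\hat K^I.
\label{eq:nut}
\end{equation}
The usual shift of $K^I$ by a multiple of $V$~\cite{BWrev} leaves $\nabla\chi$ unchanged, so we may take $\hat K^I=0$. The value of $\Omega_\psi$ at the center is then $M+\lambda_IK^I$, which vanishes by (\ref{eq:bubble}). In the gauge $\nabla\cdot\varpi_0=0$, the one-form $\Omega$ is co-closed. Thus $Z_I$ and $\Omega$ are bounded solutions of elliptic equations with smooth sources, and they extend smoothly over the center. Since the power series is local, so do the corrected fields, provided the two-derivative fields are regular there.

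\paragraph{The surfaces $V=0$.} Here it is better to use the variables of the 4D/5D connection~\cite{BCM}. Define $\Xi=U+iV$, $\cS$ and complex scalars $z^I$ by
\begin{equation}
f=\frac V{(\cS|\Xi|)^{2/3}},\quad\omega=\frac{\cS U}{V^2}(\dd\psi+\mathcal A)+\varpi,\quad X^I=\frac{|\Xi|^{2/3}}{\cS^{1/3}}\im z^I,\quad K^I=\im(\Xi z^I).
\label{eq:4d}
\end{equation}
With $\nabla\times\mathcal B^I=\nabla K^I$, the fields then contain no inverse powers of $V$:
\begin{align}
\dd s^2&=\frac{\cS^{2/3}}{|\Xi|^{4/3}}\left(\dd\psi+\mathcal A-\frac U\cS(\dd t+\varpi)\right)^2+\frac{|\Xi|^{2/3}}{\cS^{1/3}}\left(-\frac{(\dd t+\varpi)^2}\cS+\cS\,\dd\bv x^2\right),\nn\\
A^I&=\frac{V\im z^I}\cS(\dd t+\varpi)-\re z^I\,(\dd\psi+\mathcal A)+\mathcal B^I.
\label{eq:4dmetric}
\end{align}
In appendix~\ref{app:B} we show that the inverse powers of $V$ also cancel between (\ref{eq:map}) and (\ref{eq:GH}), leaving (\ref{eq:reg}). At $\lambda_I=0$ those equations are the standard four-dimensional stabilization equations, whose Jacobian is nonsingular when $\Xi\ne0$ and the kinetic matrix is positive. The recursion therefore gives smooth fields across $V=0$ at every order. The same holds for $v$ and $D$, which the $v$ and $X^I$ equations express perturbatively in terms of the other fields.

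\paragraph{Horizons.} Let $\rho$ be the distance to a center at which the two-derivative solution has a regular horizon. Then $\rho\Xi$, $z^I$, $\rho^2\cS$ and $\rho^2\nabla\times\varpi$ are smooth functions of $\rho$ and the angles, and the first three are independent of the angles at $\rho=0$. The recursion preserves these properties, as shown in appendix~\ref{app:B}. The near-horizon limit of (\ref{eq:4dmetric}) is therefore a circle fibered over $\mathrm{AdS}_2\times S^2$. With $\hat\Xi=\lim\rho\Xi$, its parameters obey
\begin{align}
\hat V&=\im\hat\Xi,&\hat L_I&=-\im\left[\hat\Xi\,\cN_I(z)-8\lambda_I/\hat\Xi\right],\nn\\
\hat K^I&=\im(\hat\Xi z^I),&\hat M&=\tfrac12\im\left[\hat\Xi\,\cN(z)-8\lambda_Iz^I/\hat\Xi\right].
\label{eq:attr}
\end{align}
These have the form of the four-dimensional $R^2$ attractor equations~\cite{CdWM}. Here their left-hand sides are residues of globally defined harmonic functions, so they can be related to the charges at infinity.

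\subsection{The black ring}

Let $\rho=|\bv x|=r^2/4$, and let $\rho'$ be the distance to a point on the polar axis at $\rho=d$. We take
\begin{equation}
V=\frac1\rho,\quad K^I=\frac{p^I}{2\rho'},\quad L_I=h_I+\frac{\bar q_I}{4\rho'}-\frac{2\lambda_I}\rho,\quad M=-\frac{h_Ip^I}4+\frac{d\,h_Ip^I-2\lambda_Ip^I}{4\rho'}.
\label{eq:ring}
\end{equation}
This satisfies (\ref{eq:nut}) at the origin and (\ref{eq:bubble}) at both centers. At $\lambda_I=0$ it is the black ring of~\cite{BW,EEMR,GG} with dipole charges $p^I$, and we choose parameters for which that ring is regular. Equations (\ref{eq:ring}), (\ref{eq:GH}) and (\ref{eq:first}) give the first-order corrected ring in closed form. By the preceding discussion, the solution is smooth outside the horizon and has a regular near-horizon limit at every order.

At infinity $Z_I\simeq h_I+q_I/r^2$ and $\Omega_\psi\simeq(a+\tilde a\cos\theta)/2r^2$, and the derivative terms in (\ref{eq:map}) are again subleading. The angular momenta are $\pi J_{1,2}/4G_N$ with $J_{1,2}=a\pm\tilde a$. Expanding (\ref{eq:GH}), we find
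\begin{equation}
q_I=\bar q_I+\cN_I(p),\qquad J_2=\tfrac12p^Iq_I-\tfrac12\cN(p)-8\lambda_Ip^I,\qquad J_1-J_2=4d\,h_Ip^I.
\label{eq:ringJ}
\end{equation}

\section{Higher-derivative corrections to the entropy}

The entropy is known as a function of near-horizon data, with the Chern-Simons terms taken into account~\cite{CDKL}. Our solutions supply the relation between those data and the charges.

For the BMPV black hole, set $r=0$ in (\ref{eq:ode}) and let $w=b/\ell^3$ there. Then $\varphi=1$, $\beta=4w^2$, $\ell^3=\cN(Y)-16y(1-2w^2)$ and $a=b-16yw$. Hence, exactly in $\lambda_I$,
\begin{equation}
q_I=\cN_I(Y)-8\lambda_I(3-4w^2),\qquad a=w\left[\cN(Y)-32y(1-w^2)\right].
\label{eq:qa}
\end{equation}
In our notation, eq.~(3.25) of~\cite{CDKL} is
\begin{equation}
S=\frac{\pi^2}{2G_N}\,\mathfrak s,\qquad\mathfrak s=\sqrt{1-w^2}\left[\cN(Y)+32yw^2\right].
\label{eq:S}
\end{equation}
Differentiating (\ref{eq:qa}) and (\ref{eq:S}), and using $\frac12Y^I\dd\cN_I=\dd\cN$, gives
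\begin{equation}
\sqrt{1-w^2}\,\dd\mathfrak s=\tfrac12Y^I\dd q_I-w\,\dd a+4(3-4w^2)Y^I\dd\lambda_I.
\label{eq:firstlaw}
\end{equation}
At fixed $\lambda_I$ this is the extremal first law, with the near-horizon electric fields of eq.~(3.5) of~\cite{CDKL} as potentials. It was not used in deriving (\ref{eq:qa}), so it is an independent check. The last term gives the first-order entropy,
\begin{equation}
\mathfrak s=\sqrt{\cN(Y_0)^2-a^2}\left(1+\frac{12\lambda_IY_0^I}{\cN(Y_0)}\,\frac{1-4w_0^2/3}{1-w_0^2}\right)+\mathcal O(\lambda^2),
\label{eq:S1}
\end{equation}
where $\cN_I(Y_0)=q_I$ and $w_0=a/\cN(Y_0)$. This agrees with~\cite{CRT,Rui,CJLPS}.

For the STU model with only $\lambda_3$ nonzero, we can eliminate $Y^I$ and $w$ without expanding. We have $a=wY^3(q_3-8\lambda_3)$, $\mathfrak s=\sqrt{1-w^2}\,Y^3(q_3+24\lambda_3)$ and $q_1q_2=(Y^3)^2(q_3+24\lambda_3-32\lambda_3w^2)$, so that
\begin{equation}
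\mathfrak s^2=(q_3+24\lambda_3)\left(q_1q_2-\frac{a^2}{q_3-8\lambda_3}\right).
\end{equation}
With $8\lambda_3=\alpha'$, the integer charge $q_3/\alpha'$ is shifted by $+3$ and by $-1$. These are the shifts found microscopically in the type IIA Cardy limit~\cite{CM,DGMS}.

We can now explain the disagreement with~\cite{CDKL}. That work took $P=0$ everywhere, as in the two-derivative theory, so that $b$ is constant and gives the angular momentum. For constant $b\ne0$, however, the last equation in (\ref{eq:ode}) forces $\partial_r\mu/r$ to be constant. This holds in the throat, where $\mu\propto r^2$, so the near-horizon solution and (\ref{eq:S}) are valid. It cannot hold in an asymptotically flat black hole unless $\mu$ vanishes identically. In fact $b$ runs from $a+16yw$ at the horizon to $a$ at infinity. Using $b(0)$ in place of $a$ removes the term $-4w_0^2/3$ from (\ref{eq:S1}), which gives exactly eq.~(3.27) of~\cite{CDKL}. The difference $16yw$ is also the shift between four- and five-dimensional angular momenta in their eq.~(4.4). That shift is therefore absent, while their shift of the electric charge by $c_{2I}/24$ remains.

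For the black ring $\hat V=0$, so $\hat\Xi=\hat U$ is real. Let $c^{IJ}$ be the inverse of $c_{IJK}p^K$. Then (\ref{eq:attr}) gives $z^I=-\frac12c^{IJ}\bar q_J+ip^I/2\hat U$ and
\begin{equation}
\frac{\cN(p)+32\lambda_Ip^I}{\hat U^2}=\tfrac12c^{IJ}\bar q_I\bar q_J-16\hat M=\tfrac12c^{IJ}q_Iq_J+\tfrac14\cN(p)-J_1,
\end{equation}
where the last step uses (\ref{eq:ring}) and (\ref{eq:ringJ}). By (\ref{eq:4dmetric}), $\hat U$ is the magnitude of the near-horizon Kaluza-Klein electric field. In terms of it, eq.~(3.31) of~\cite{CDKL} reads $\mathfrak s=[\cN(p)+32\lambda_Ip^I]/\hat U$. The entropy as a function of the charges at infinity is therefore
\begin{equation}
S=\frac{\pi^2}{2G_N}\sqrt{\left[\cN(p)+32\lambda_Ip^I\right]\left[\tfrac12c^{IJ}q_Iq_J+\tfrac14\cN(p)-J_1\right]}.
\end{equation}
For $G_N=\pi/4$, the first factor is one sixth of the left-moving central charge of~\cite{MSW}. The second factor is uncorrected when written in terms of $q_I$ and $J_1$, whereas the relation (\ref{eq:ringJ}) that fixes $J_2$ is shifted.

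\section{Conclusions}

We have shown that the Weyl-squared invariant preserves the linear structure of the timelike BPS equations. Finding a corrected solution reduces to solving (\ref{eq:lin}), which we have done for all Gibbons-Hawking bases, and then differentiating. The smooth centers, $V=0$ surfaces and horizons treated above are also the building blocks of black lenses and bubbling geometries.

Some limitations should be noted. Beyond first order, our statements concern the action (\ref{eq:L2}), (\ref{eq:L4}), and a string compactification will also have independent terms with six or more derivatives. The equivalence with (\ref{eq:map}) and (\ref{eq:lin}) is exact, but we have inverted (\ref{eq:map}) only as a formal power series. We have extended the metric through the horizon only for the BMPV black hole.

Finally, the STU model has two further $F^4$ invariants~\cite{F4}. The argument of~\cite{CJLPS} that they do not contribute at first order rests on the relation $F^I/X^I-F^J/X^J=\dd\log(X^I/X^J)\wedge f(\dd t+\omega)$. By (\ref{eq:bps}), this relation holds for every solution with $\Theta^I=0$. We have not analyzed these invariants for $\Theta^I\ne0$. It would be interesting to do so, and to compare the ring and lens solutions in detail with the localization predictions of~\cite{CT,BGGPS}.

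\appendix

\section{Derivation of the BPS equations}
\label{app:A}

To obtain (\ref{eq:L4}) from~\cite{CDKL}, reverse the signature and use $\mathsf H^2=3(\nabla v)^2+6\nabla_av_{bc}\nabla^bv^{ca}$ together with
\begin{equation}
\nabla_a\nabla_b(v^{ac}v^b{}_c)=J^2-2v^{ab}\nabla_aJ_b-\nabla_av_{bc}\nabla^bv^{ca}+R_{ab}v^{ac}v^b{}_c-\tfrac12R_{abcd}v^{ab}v^{cd}.
\end{equation}

\subsection{A convenient conformal frame}

The terms in the action that contain vector multiplets are Weyl invariant. We rescale $g\to f^{-2}g$, $X^I\to fX^I$, $D\to f^2D$ and the two-form $v\to f^{-1}v$. The terms $-\frac12D+v^2$ in (\ref{eq:L2}) acquire a factor $f^3$, and $m$ becomes $\mu$. We write $\tilde\cN=f^3\cN$ and $\tilde\cN_I=f^2\cN_I$. The metric is now $-(e^0)^2+\gamma$, with $e^0=\dd t+\omega$ and $\gamma=f^{-3}h$. In this appendix spatial derivatives and contractions refer to $\gamma$. Define
\begin{gather}
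u=\tfrac32\dd\log f,\quad\kappa=\nabla\cdot u,\quad p=\dd\mu,\quad\theta=-\lambda_I\Theta^I,\quad\phi=\mu P+\theta,\nn\\
G=P+N,\quad B=-\tfrac14(P+3N),\quad G_{(k)}=P^2+kN^2,\quad j_k=\nabla_iP_{ik}=\nabla_iN_{ik}.
\end{gather}
The last equality is $\dd G=0$. Juxtaposition denotes matrix multiplication, as in $(uP)_k=u_iP_{ik}$. The configuration (\ref{eq:bps}) becomes
\begin{equation}
v=\tfrac12e^0\wedge u+B,\qquad\cF=p\wedge e^0+\phi+\mu N,\qquad D=\kappa+\tfrac12G_{(3)}.
\end{equation}
Since $h$ is Ricci flat, $\gamma$ has self-dual Weyl tensor $W$ and
\begin{equation}
\cR_{ij}=2\nabla_iu_j-2u_iu_j+(\kappa+2u^2)\gamma_{ij},\qquad\cR=6(\kappa+u^2).
\label{eq:ric}
\end{equation}
The five-dimensional curvature and derivatives of $v$ are
\begin{align}
R_{ijkl}&=\cR_{ijkl}+\tfrac14(2G_{ij}G_{kl}+G_{ik}G_{jl}-G_{il}G_{jk}),&R_{ij0k}&=-\tfrac12\nabla_kG_{ij},\nn\\
R_{0i0j}&=-\tfrac14(GG)_{ij},&R&=\cR+\tfrac14G_{(1)},\nn\\
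\nabla_kv_{ij}&=\nabla_kB_{ij}+\tfrac14(G_{ki}u_j-G_{kj}u_i),&\nabla_0v_{ij}&=\tfrac12[G,B]_{ij},\nn\\
\nabla_kv_{0j}&=\tfrac12\nabla_ku_j+\tfrac12(GB)_{kj},&\nabla_0v_{0j}&=\tfrac14(Gu)_j.
\end{align}
It follows that $J_0=\frac18(4\kappa+G_{(3)})$, $J_i=j_i$, $\mathsf H_{0ij}=0$ and $\mathsf H_{ijk}=\frac12\epsilon_{ijkl}(j+uP-uN)_l$. We also need $\nabla_0\nabla_i\mu=\frac12(Gp)_i$.

The $D$ equation is $\frac12(\tilde\cN-f^3)+\frac43(\mu D+\cF\cdot v)=0$, or
\begin{equation}
\tilde\cN=f^3-\tfrac83\nabla\cdot(\mu u)-\tfrac23\mu G_{(3)}+\tfrac23\theta\cdot P.
\label{eq:D}
\end{equation}
Written in terms of $h$, this is $\cN+\eta=1$.

\subsection{The two-form equation}

Let $\delta v=s$ be a time-independent self-dual two-form of compact support on the base. For one-forms $a$ and $b$, write
\begin{equation}
s_P=s\cdot P,\quad s_\phi=s\cdot\phi,\quad s(a,b)=s_{ij}a_ib_j,\quad\langle a\rangle=s_{ij}\nabla_ia_j,\quad[a]=s_{ij}(\nabla_ia_k)N_{kj}.
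\end{equation}
Two-forms of equal duality obey $s\phi+\phi s=-\frac12s\cdot\phi$. Forms of opposite duality commute, and their product is symmetric and traceless. Hence
\begin{equation}
s(a,bN)=s(b,aN),\qquad s(a,b\phi)+s(b,a\phi)=\tfrac12(a\cdot b)s_\phi.
\label{eq:id1}
\end{equation}
For closed $a$, the relations $(\dd P)_{ijk}=-(\dd N)_{ijk}=\epsilon_{ijkl}j_l$ give
\begin{equation}
\langle aP\rangle=\tfrac14(\nabla\cdot a)s_P+\tfrac12s\cdot\nabla_aP-s(a,j),\qquad\langle aN\rangle=[a]+s(a,j),
\label{eq:id2}
\end{equation}
where $\nabla_a=a_i\nabla_i$. After integrating derivatives of $s$ by parts, the variations are
\begin{align}
e^{-1}\delta\mathcal L_{\partial^2}&=\left(\tfrac92\tilde\cN-\tfrac12f^3\right)s_P-2\tilde\cN_I\,s\cdot\Theta^I,\nn\\
\delta\cT_1&=\tfrac23(2\kappa+G_{(3)})s_\phi,\nn\\
\delta\cT_2&=-4s\cdot W\phi+P^2s_\phi-\left(3P\cdot\phi+\tfrac53\mu N^2\right)s_P-\tfrac{16}3\mu\left([u]-s(u,uN)\right)\nn\\
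&\quad+4s\cdot\nabla_pP-\tfrac{16}3s(p,j),\nn\\
\delta\cT_3&=4\mu\,s\cdot WP+\left(\tfrac73\mu G_{(4)}+\tfrac43\nabla\cdot p\right)s_P+48\mu\left([u]-s(u,uN)\right)\nn\\
&\quad-8\mu\,s\cdot\nabla_uP+16[p]+\tfrac{16}3s(u,pG),\nn\\
\delta\cT_4&=\tfrac{64}3\langle\mu(2j+uP-uN)\rangle+\tfrac43\mu(4\kappa+G_{(3)})s_P,\nn\\
\delta\cT_5&=\tfrac{16}3\langle\mu(uP-3uN)\rangle+\mu\left(\tfrac83\kappa+G_{(-1)}\right)s_P-\tfrac{64}3\mu\,s(u,j),\nn\\
\delta\cT_6&=\tfrac{16}3\langle pP+3pN-2u\phi-2\mu uN\rangle+\tfrac{32}3s(p,j+uP-uN),\nn\\
\delta\cT_7&=-\tfrac13(4\kappa+G_{(3)})s_\phi+\tfrac43(\mu N^2-u\cdot p)s_P+\tfrac{16}3\mu[u]-\tfrac43s\cdot\nabla_pP+\tfrac{16}3s(p,j+uN),\nn\\
\delta\cT_8&=-9\mu N^2s_P+48\mu\,s(u,uN),\nn\\
\delta\cT_9&=3N^2s_\phi+2\mu N^2s_P-\tfrac{16}3\mu\,s(u,uN)-16s(p,uN).
\end{align}
Here $(W\phi)_{ij}=W_{ijkl}\phi_{kl}$. For $\cT_7$, the identity $\dd\cF=0$ first reduces the variation to $\frac{16}3\epsilon^{abcde}\cF_{ab}s_c{}^f\nabla_dv_{ef}$.

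Now eliminate $\tilde\cN$ with (\ref{eq:D}) and add. The coefficients of $\mu P^2s_P$, $\mu N^2s_P$, $(\theta\cdot P)s_P$, $\mu\,s\cdot WP$, $\kappa\,s\cdot\theta$ and $\mu\,s(u,uN)$ all vanish. By (\ref{eq:id1}) and (\ref{eq:id2}), the remaining terms that contain $\mu$ or $p$ and lie outside the brackets $\langle\ \rangle$ sum to
\begin{equation}
\tfrac{16}3\langle pP+3pN\rangle-16\langle\mu(uP-3uN)\rangle-\tfrac{64}3s(u,4\mu j+pP+3pN).
\end{equation}
Using also $s(u,u\theta)=\frac14u^2s\cdot\theta$, the total variation is
\begin{equation}
4f^3s_P-2(\tilde\cN_I+\lambda_I\tilde\zeta)\,s\cdot\Theta^I-4s\cdot W\theta+8\left(\langle\tilde\xi\rangle-2s(u,\tilde\xi)\right),
\label{eq:total}
\end{equation}
where
\begin{equation}
\tilde\zeta=\tfrac23G_{(3)}-\tfrac83u^2=f^3\zeta,\qquad\tilde\xi=\tfrac43(4\mu j+pP+3pN-u\theta)=f^3\xi.
\end{equation}
The key point is that $f^{-3}$ is an integrating factor. Since $2u=\dd\log f^3$, we have $\langle\tilde\xi\rangle-2s(u,\tilde\xi)=\frac12f^3s\cdot\dd\xi$. Moreover $W_{ij}{}^{kl}=f^3\hat R_{ij}{}^{kl}$. Thus (\ref{eq:total}) equals
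\begin{equation}
2f^3\,s\cdot\left(\dd\Omega+\star\dd\Omega-Z_I\Theta^I+2\lambda_I\hat R\,\Theta^I\right),
\end{equation}
which gives the second equation in (\ref{eq:lin}).

\subsection{The scalar equations}

Define $\mathcal D\Phi=\nabla\cdot(\nabla\Phi-2u\Phi)=f^6\nabla_h^2(f^{-3}\Phi)$. Using $\frac14R+\frac12D+3v^2=2\kappa+\frac12G_{(5)}$, the variation of $\mathcal L_{\partial^2}$ with respect to the rescaled $X^I$ is $\frac14c_{IJK}\Theta^J\cdot\Theta^K-\mathcal D\tilde\cN_I$. The variation of $\mathcal L_{\partial^4}$ is $\lambda_I$ times the coefficient of $m$. To evaluate it, let $\Pi=PN$. We use $\nabla_k\Pi_{ik}=-(Gj)_i$ and the Weitzenb\"ock identities
\begin{align}
(\nabla G)^2&=\tfrac12\nabla^2G_{(1)}-4\nabla\cdot(Gj)+8j^2+P\cdot WP-\tfrac13\cR G_{(1)},\nn\\
(\nabla u)^2&=\tfrac12\nabla^2u^2-\nabla_u\kappa-\nabla_uu^2-\kappa u^2.
\end{align}
The contributions are
\begin{align}
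C_{abcd}^2&=W^2+\tfrac83(\nabla u)^2-\tfrac83\nabla_uu^2+2(u^2)^2-\tfrac23\kappa^2+\tfrac43\kappa u^2+\tfrac12P\cdot WP-\tfrac{10}3\cR_{ij}\Pi_{ij}\nn\\
&\quad+\left(\tfrac13\cR-\tfrac12\nabla^2\right)G_{(1)}+4\nabla\cdot(Gj)-\tfrac{16}3j^2+\tfrac38G_{(1)}^2+\tfrac7{24}P^2N^2,\nn\\
\tfrac23D^2&=\tfrac16(2\kappa+G_{(3)})^2,\nn\\
\cT_3/\mu&=\tfrac83(\kappa^2+\nabla_u\kappa)+\tfrac43\nabla^2u^2-4(\kappa+u^2)u^2-\tfrac12P\cdot WP+6\cR_{ij}\Pi_{ij}+\nabla_uG_{(3)}\nn\\
&\quad-\tfrac23u^2G_{(1)}+4u\Pi u-\tfrac16\nabla^2G_{(9)}+\nabla\cdot\left(\tfrac13G_{(3)}u-4Gj-\tfrac{16}3\Pi u\right)\nn\\
&\quad-\tfrac5{16}G_{(3)}^2+\tfrac1{48}G_{(1)}G_{(9)}-P^2N^2,\nn\\
\cT_4/\mu&=-\tfrac16(4\kappa+G_{(3)})^2+\tfrac{16}3j^2-\tfrac{32}3u(P-N)j-\tfrac43u^2G_{(1)}-\tfrac{32}3u\Pi u,\nn\\
\cT_5/\mu&=-\tfrac1{12}G_{(-9)}(4\kappa+G_{(3)})+\tfrac{16}3u(P-3N)j,\nn\\
\cT_8/\mu&=2(u^2)^2+12u\Pi u+\tfrac98P^2N^2.
\end{align}
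On inserting (\ref{eq:ric}), the terms of degree zero, two and four in $G$ sum to $W^2+\frac83\mathcal Du^2$, $-\frac23\mathcal DG_{(3)}$ and zero, respectively. The total is $W^2-\mathcal D\tilde\zeta$. The $X^I$ equation is therefore
\begin{equation}
\mathcal D(\tilde\cN_I+\lambda_I\tilde\zeta)=\tfrac14c_{IJK}\Theta^J\cdot\Theta^K+\lambda_IW^2,
\end{equation}
which is $f^6$ times the first equation in (\ref{eq:lin}).

\section{Regular form of the Gibbons-Hawking solution}
\label{app:B}

Here $\nabla$ is the gradient on $\mathbb R^3$. Let $\Xi=|\Xi|e^{i\alpha}$, $\nu=\cS U/V^2$ and $z_\lambda=\lambda_Iz^I=\mathsf x+i\mathsf y$, and define
\begin{gather}
\bv r=\nabla\log|\Xi|,\quad\bv a=\nabla\alpha,\quad\bv t=\nabla\log(\cS|\Xi|),\quad\bv c=\frac{\nabla\times\varpi}\cS,\quad\bv B=\tfrac43(3\bv r-\bv t+2i\bv a-i\bv c),\nn\\
\Upsilon=8(\bv t-\bv r)\cdot(\bv r+i\bv a)-\tfrac83\left[(\bv t+i\bv a)^2-i(\bv t+i\bv a)\cdot\bv c-\bv c^2\right],\qquad\Lambda=\im(\Upsilon/\bar\Xi).
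\end{gather}
We claim that (\ref{eq:map}) and (\ref{eq:GH}) are equivalent to $V=\im\Xi$, $K^I=\im(\Xi z^I)$ and
\begin{align}
L_I&=-\im[\Xi\,\cN_I(z)]+\lambda_I\Lambda,\nn\\
M&=\tfrac12\im[\Xi\,\cN(z)]+\im\frac{\bv B\cdot\nabla z_\lambda-\frac12\bar z_\lambda\Upsilon}{\bar\Xi}+\frac{8\mathsf y\,\Delta U}{3|\Xi|^2},\nn\\
\cS&=|\Xi|^2\cN(\im z)+\mathsf y\left[V\Lambda-\tfrac83\nabla\cdot\bv t+\tfrac43(\bv a^2+\bv a\cdot\bv c-\bv t\cdot\bv r)\right]\nn\\
&\quad+\left(4\bv r-\tfrac83\bv t\right)\cdot\nabla\mathsf y-4\bv a\cdot\nabla\mathsf x-\re(e^{i\alpha}\bv B)\cdot\im(e^{i\alpha}\nabla z_\lambda),\nn\\
\varpi_0&=\varpi+\tfrac43\nabla\times\left[\mathsf y(\bv a-2\bv c)+\mathsf x\,\bv t\right].
\label{eq:reg}
\end{align}

To see this, put $\bv v=\nabla\log V=\bv r+\bv a\cot\alpha$. From (\ref{eq:4d}),
\begin{equation}
\nabla\log f=\bv v-\tfrac23\bv t,\qquad Vf^3\nu^2=\cos^2\alpha,\qquad\mu\nu=\mathsf y\cot\alpha=\chi-\mathsf x.
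\end{equation}
Also $2P=\bv p\cdot\Sigma_+$ and $2N=\bv n\cdot\Sigma_-$, with
\begin{equation}
\bv p=\nu\left[3\bv v-\bv t+(\bv a+\bv c)\tan\alpha\right],\qquad\bv n=\nu\left[\bv v-\bv t+(\bv a-\bv c)\tan\alpha\right].
\end{equation}
The quantities (\ref{eq:zex}) are then
\begin{align}
\zeta&=\tfrac23f^3(\bv p^2+3\bv n^2)-6V^{-1}|\nabla\log f|^2,\nn\\
\eta&=f^3\left[4V^{-1}\nabla\cdot(f^{-3}\mu\nabla\log f)+\tfrac23\mu(\bv p^2+3\bv n^2)-\tfrac43\bv p\cdot\nabla\chi\right],\nn\\
V\xi_\psi&=-\tfrac23\nabla\cdot[\mu(\bv p+3\bv n)]-\tfrac43\mu\,\bv v\cdot\bv p+2\nabla\log f\cdot\nabla\chi,\nn\\
\boldsymbol\xi&=\tfrac23\nabla\times[\mu(3\bv n-\bv p)]+2\nabla\log f\times\nabla\chi.
\end{align}
Since $V$ is harmonic, $\nabla\cdot\bv v=-\bv v^2$ and $\nabla\cdot\bv a=-2\bv r\cdot\bv a-V\Delta U/|\Xi|^2$. In addition $\nabla\cdot\bv c=(\bv r-\bv t)\cdot\bv c$. The terms without derivatives obey the algebraic identities
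\begin{equation}
\frac{\cN_I(X)}f-\frac{\cN_I(K)}V=-\im[\Xi\,\cN_I(z)],\qquad\nu\cN(X)+\frac{K^I\im[\Xi\,\cN_I(z)]}{2V}-\frac{\cN(K)}{V^2}=\tfrac12\im[\Xi\,\cN(z)].
\end{equation}
Substitution gives $\zeta-2\bv v^2/V=\Lambda$, which is the equation for $L_I$. The equation for $\cS$ is $\cS=\cS\cN(X)+\cS\eta$, and that for $\varpi_0$ is $\varpi_0=\varpi+\boldsymbol\xi-2\bv v\times\nabla\chi$. Finally,
\begin{equation}
M=\tfrac12\im[\Xi\,\cN(z)]-\tfrac12\chi\Lambda+\nu\eta+\xi_\psi+\frac2V\bv v\cdot\nabla\chi,
\end{equation}
and the last three terms sum to
\begin{equation}
\im\frac{\bv B\cdot\nabla z_\lambda}{\bar\Xi}+\frac{8\mathsf y\,\Delta U}{3|\Xi|^2}+\frac{\mathsf y}V\left(U\Lambda-\tfrac12\im\Upsilon\right).
\end{equation}
The remaining pole at $V=0$ cancels against $-\frac12\chi\Lambda$, because $U\Lambda-\im\Upsilon=V\re(\Upsilon/\bar\Xi)$. This establishes (\ref{eq:reg}). All these identities are analytic in the variables (\ref{eq:4d}), so they hold for either sign of $V$.

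Near a horizon, suppose that the properties stated above (\ref{eq:attr}) hold to some order. Then $\bv r=-\nabla\log\rho+\mathcal O(1)$ and $\bv t=-3\nabla\log\rho+\mathcal O(1)$, while $\bv a$, $\bv c$ and $\nabla z^I$ are $\mathcal O(1)$ and $\Delta U=\mathcal O(\rho^{-2})$. The remainders are smooth in $\rho$ and the angles once the stated power of $\rho$ is removed. Hence $\Upsilon=-8/\rho^2+\mathcal O(1/\rho)$. The corrections to $\rho L_I$, $\rho M$ and $\rho^2\cS$ in (\ref{eq:reg}) therefore have angle-independent limits, and the correction to $\nabla\times\varpi$ is $\mathcal O(\rho^{-2})$. The properties thus hold at the next order, and the residues of (\ref{eq:reg}) give (\ref{eq:attr}).

\end{document}
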